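\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\pp}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\ee}{\mathbf{e}_2}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Data assimilation from one velocity component]
{A short proof of continuous data assimilation for the 2D Navier--Stokes
equations from one velocity component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Farhat, Lunasin and Titi that nudging
with coarse observations of one velocity component recovers a solution of the
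two-dimensional Navier--Stokes equations at an exponential rate. With no-slip
boundary conditions, the proof is the usual energy estimate together with the
elementary inequality $\norm{w}^2\le \ell\norm{w_2}\norm{\nabla w}$ for
divergence-free fields in a domain of width $\ell$. It lowers the required
nudging parameter from order $G^6$ to order $G^4$, where $G$ is the Grashof
number. With periodic boundary conditions, one Fourier estimate covers modes,
volume averages and nodal values together, with a nudging parameter of order
$G^2\log G$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Continuous data assimilation seeks to reconstruct the state of an evolving
system from a model and a stream of incomplete measurements. In the algorithm of
Azouani, Olson and Titi \cite{AOT}, the model is run from arbitrary initial data,
and a feedback term pulls its coarse scales toward the observed ones. It is
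natural to ask whether some state variables may go unobserved altogether. Farhat,
Jolly and Titi \cite{FJT} dispensed with the temperature in B\'enard convection,
and Farhat, Lunasin and Titi \cite{FLT} then dispensed with one of the two
components of a planar velocity field. The latter result is our subject.

Let $u=(u_1,u_2)$ solve the Navier--Stokes equations
\begin{equation}\label{NSE}
\pp_t u-\nu\Delta u+(u\cdot\nabla)u+\nabla p=f,\qquad \nabla\cdot u=0,
\end{equation}
with viscosity $\nu>0$ and a time-independent force $f\in L^2(\Om)^2$. In the
\emph{no-slip} case, $\Om\subset\mathbb R^2$ is a bounded $C^2$ domain and $u=0$
on $\pp\Om$. In the \emph{periodic} case, $\Om=[0,L]^2$ and all fields are
periodic with mean zero. The algorithm of \cite{FLT} is
\begin{equation}\label{DA}
\pp_t U-\nu\Delta U+(U\cdot\nabla)U+\nabla P=f-\mu\,(I_hU_2-I_hu_2)\,\ee,
\qquad \nabla\cdot U=0,
\end{equation}
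with the same boundary conditions. Here $\ee=(0,1)$, $\mu>0$ is the nudging
parameter, and $I_h$ is a linear interpolant at resolution $h$. Write
$\norm{\cdot}$ for the $L^2(\Om)$ norm. The interpolant is of \emph{type I} if
\begin{equation}\label{typeI}
\norm{\varphi-I_h\varphi}^2\le c_0^2h^2\norm{\nabla\varphi}^2,
\end{equation}
and of \emph{type II} if
\begin{equation}\label{typeII}
\norm{\varphi-I_h\varphi}^2\le \tfrac12c_0^2h^2\norm{\nabla\varphi}^2
+\tfrac14c_0^4h^4\norm{\Delta\varphi}^2,
\end{equation}
for all $\varphi$ in $H^1$, respectively $H^2$, that satisfy the boundary
conditions. Low Fourier modes and volume averages are of type I, and nodal values
are of type II.

Let $\lambda_1$ be the first Stokes eigenvalue and $G=\norm f/(\nu^2\lambda_1)$
the Grashof number. The main theorem of \cite{FLT} (Theorem 3.2 there; we follow
the numbering of the arXiv version) concerns the no-slip case with type I data
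and $u$ on the global attractor. It states that $\norm{U(t)-u(t)}\to0$
exponentially, provided that $\mu c_0^2h^2\le\nu$ and
\begin{equation}\label{FLTmu}
\mu\ge 2c\,\nu\lambda_1(1+\log G+G^4)G^2
\end{equation}
for a dimensionless constant $c$. In the periodic case, \eqref{FLTmu} is
replaced by
\begin{equation}\label{FLTper}
\mu\ge 2c\,\nu\lambda_1(1+\log G)G^2
\qquad\text{or}\qquad
\mu\ge 2c\,\nu\lambda_1(G^2+G^3)
\end{equation}
for type I or type II data respectively, the latter with convergence in $H^1$
\cite[Remark 3.3 and Theorem 4.3]{FLT}.

The proof in \cite{FLT} splits the nonlinear term into components and integrates
by parts until each piece contains the observed component of the error. It then
uses logarithmic trilinear inequalities from \cite{Titi}, a minimization lemma,
pointwise bounds on the attractor, and the Gronwall lemma of \cite{JT}. This
method was carried over to magnetohydrodynamics in \cite{BHLP}, and to variable
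directions of observation in \cite{Gan}.

We need none of these steps to prove the main theorem. With no-slip walls,
viscosity and the damping of one component together damp the \emph{whole}
velocity, at a rate proportional to $\sqrt{\mu\nu}$ (Lemma \ref{key}). The
nonlinear term can therefore be estimated exactly as if both components were
observed. In the periodic case, horizontal shear flows are invisible to the
observations, and we use a single Fourier estimate instead. In both cases we use
only the basic energy or enstrophy inequality for $u$, so $u$ need not lie on the
attractor.

The closest earlier idea that we know of is Gantumur's kernel-free mechanism
\cite{Gan}. On the torus, if no divergence-free field is invisible to a scalar
observation, compactness bounds the $L^2$ norm by the observation plus a small
multiple of the $H^1$ norm. That mechanism excludes coordinate directions, and
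bounded domains are left open in \cite{Gan}. Lemma \ref{key} is an explicit
no-slip counterpart, and the explicit constant is what allows us to reach
\eqref{FLTmu}. That $n-1$ components can observe an $n$-dimensional Stokes flow
is also familiar in control theory \cite{CG,CFS}. Our treatment of the feedback
term and of the periodic enstrophy balance follows \cite{AOT}.

Two qualifications should be stated. First, the constant $c$ in \eqref{FLTmu} is
not specified in \cite{FLT}. It is called universal there, but it absorbs the
constant of an attractor bound whose standard proof depends on the shape of
$\Om$. Our value is $c=\lambda_1\ell^2/2$, where $\ell$ is the width of $\Om$ in
the $x$ direction. It is invariant under dilations, but it too depends on the
shape; $c=1/2$ suffices once $G^2\ge\lambda_1\ell^2$. Second,
\cite[Theorem 4.1]{FLT} treats the remaining case, type II data with no-slip
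walls. It includes a bound on $\norm{\nabla U}$ independent of $\mu$, which we
show to be false. In that case we prove convergence under our weaker condition on
$\mu$, but only for $h$ below a threshold that we do not compute. We do not
recover the explicit resolution asserted there.

Section \ref{pre} fixes notation and proves Lemma \ref{key}. Section \ref{secI}
proves the main theorem. Section \ref{secII} treats type II data and the periodic
case, and Appendix \ref{app} contains the counterexample. The proof of the main
theorem is complete at the end of Section \ref{secI}.

\section{Preliminaries}\label{pre}

We use the standard setting of \cite{CF}. Let $\mathcal V$ be the space of smooth
divergence-free fields that are compactly supported in $\Om$, or periodic with
mean zero, according to the case. Its closures in $L^2$ and $H^1$ are $H$ and
$V$. Let $(\cdot,\cdot)$ be the $L^2$ inner product, $P_\sigma$ the orthogonal
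projection onto $H$, $A=-P_\sigma\Delta$ the Stokes operator with domain
$D(A)=V\cap H^2$, and $B(v,w)=P_\sigma((v\cdot\nabla)w)$. Then
\[
\lambda_1\norm w^2\le\norm{\nabla w}^2,\qquad
\lambda_1\norm{\nabla w}^2\le\norm{Aw}^2,\qquad (B(v,w),w)=0 .
\]
In the periodic case we require $I_h\varphi$ to have mean zero, as in \cite{FLT}.
In that case we also have $Aw=-\Delta w$, $\lambda_1=(2\pi/L)^2$, and
\begin{equation}\label{orth}
(B(v,v),Av)=0\qquad\text{for } v\in D(A).
\end{equation}

A \emph{strong solution} belongs to $C([0,T];V)\cap L^2(0,T;D(A))$ and has time
derivative in $L^2(0,T;H)$, for every $T>0$. This regularity justifies the energy
identities below. Given strong solutions $u$ of \eqref{NSE} and $U$ of
\eqref{DA}, we set $w=U-u$ and $r=I_hw_2-w_2$. Then
\begin{equation}\label{err}
\pp_tw+\nu Aw+B(U,w)+B(w,u)=-\mu P_\sigma\big((w_2+r)\ee\big).
\end{equation}

In the no-slip case we use Ladyzhenskaya's inequality in the form
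\begin{equation}\label{lady}
\norm w_{L^4}^4\le\norm w^2\norm{\pp_xw}\norm{\pp_yw}
\le\tfrac12\norm w^2\norm{\nabla w}^2,\qquad w\in V.
\end{equation}
To check the constant, take $w\in\mathcal V$, multiply the bounds
$|w|^2\le\int|w||\pp_xw|\,dx$ and $|w|^2\le\int|w||\pp_yw|\,dy$, and integrate.

The next inequality is the only place in the main proof where we pass from one
component to two. Translate $\Om$ so that $|x|\le\ell/2$ on $\Om$.

\begin{lemma}\label{key}
In the no-slip case, every $w\in V$ satisfies
\[
\norm w^2\le\ell\,\norm{w_2}\,\norm{\nabla w}.
\]
\end{lemma}

\begin{proof}
By density, assume $w\in\mathcal V$. Integrate by parts in $x$, substitute
$\pp_xw_1=-\pp_yw_2$, and integrate by parts in $y$:
\[
\norm w^2=-2\int_\Om x\,(w_1\pp_xw_1+w_2\pp_xw_2)
=-2\int_\Om x\,w_2\,(\pp_yw_1+\pp_xw_2).
\]
Now $2|x|\le\ell$. Also $\norm{\pp_yw_1+\pp_xw_2}\le\norm{\nabla w}$, because
$(\pp_yw_1,\pp_xw_2)=(\pp_xw_1,\pp_yw_2)\le0$. The Cauchy--Schwarz inequality
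finishes the proof.
\end{proof}

The reference solution enters through the following classical bounds.

\begin{proposition}\label{bounds}
Every strong solution of \eqref{NSE} satisfies
\begin{equation}\label{energy}
\nu\int_0^t\norm{\nabla u}^2\,ds\le\norm{u(0)}^2+\nu^3\lambda_1G^2\,t .
\end{equation}
In the periodic case it also satisfies
\begin{equation}\label{enstrophy}
\nu\int_0^t\norm{\Delta u}^2\,ds\le\norm{\nabla u(0)}^2+\nu^3\lambda_1^2G^2\,t .
\end{equation}
\end{proposition}

\begin{proof}
Testing \eqref{NSE} with $u$ gives
$\ddt\norm u^2+\nu\norm{\nabla u}^2\le\norm f^2/(\nu\lambda_1)$. In the periodic
case, testing with $Au$ and using \eqref{orth} gives
$\ddt\norm{\nabla u}^2+\nu\norm{\Delta u}^2\le\norm f^2/\nu$. Integrate in time.
\end{proof}

\section{Convergence analysis for type I observations}\label{secI}

Like the convergence theorem in \cite{FLT}, the following result concerns given
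strong solutions; for their existence, see \cite[Theorem 3.1]{FLT}. Set
\begin{equation}\label{sigma}
\Lambda=\max\Big\{\frac{\nu\lambda_1}{2},\ \frac{\sqrt{2\mu\nu}}{\ell}\Big\},
\qquad \sigma=\Lambda-\nu\lambda_1G^2 .
\end{equation}

\begin{theorem}\label{main}
In the no-slip case, let $I_h$ satisfy \eqref{typeI} with $\mu c_0^2h^2\le\nu$,
and let $u$ and $U$ be strong solutions of \eqref{NSE} and \eqref{DA}. Then, for
all $t\ge0$,
\begin{equation}\label{decay}
\norm{U(t)-u(t)}^2\le\norm{U(0)-u(0)}^2
\exp\big(\nu^{-2}\norm{u(0)}^2-\sigma t\big).
\end{equation}
The rate $\sigma$ is positive if
\begin{equation}\label{ourmu}
\mu>\tfrac12\nu\lambda_1^2\ell^2G^4\qquad\text{or}\qquad G^2<\tfrac12 .
\end{equation}
In particular, it is positive under \eqref{FLTmu} with $c=\lambda_1\ell^2/2$.
\end{theorem}

\begin{proof}
Testing \eqref{err} with $w$ gives
\[
\ddt\norm w^2+2\nu\norm{\nabla w}^2+2\mu\norm{w_2}^2
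=-2(B(w,u),w)-2\mu(r,w_2).
\]
By H\"older's inequality, \eqref{lady} and Young's inequality,
\begin{align*}
2|(B(w,u),w)|&\le\sqrt2\,\norm{\nabla u}\norm w\norm{\nabla w}
\le\frac\nu2\norm{\nabla w}^2+\frac1\nu\norm{\nabla u}^2\norm w^2,\\
2\mu|(r,w_2)|&\le\mu\norm{w_2}^2+\mu\norm r^2 .
\end{align*}
Lemma \ref{key} gives
\[
\frac\nu2\norm{\nabla w}^2+\mu\norm{w_2}^2
\ge\sqrt{2\mu\nu}\,\norm{w_2}\norm{\nabla w}
\ge\frac{\sqrt{2\mu\nu}}{\ell}\norm w^2 .
\]
By Poincar\'e's inequality, the left side is also at least
$\frac12\nu\lambda_1\norm w^2$, and so it is at least $\Lambda\norm w^2$. Hence
\begin{equation}\label{basic}
\ddt\norm w^2+\Big(\Lambda-\frac1\nu\norm{\nabla u}^2\Big)\norm w^2
\le\mu\norm r^2-\nu\norm{\nabla w}^2 .
\end{equation}
The right side is nonpositive by \eqref{typeI} and $\mu c_0^2h^2\le\nu$.
Integrating and using \eqref{energy}, we obtain \eqref{decay}.

It is immediate from \eqref{sigma} that \eqref{ourmu} implies $\sigma>0$.
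Finally, if $G^2\ge\frac12$, then $1+\log G>\frac14\ge G^2-G^4$. In that case
\eqref{FLTmu} with $c=\lambda_1\ell^2/2$ gives
$\mu\ge\nu\lambda_1^2\ell^2G^4$, so \eqref{ourmu} holds.
\end{proof}

\begin{remark}
The argument in the arXiv version of \cite{FLT} arrives at an inequality
$\ddt\norm w^2+\min\{\nu\lambda_1/4,\beta(t)\}\norm w^2\le0$, and checks that
$\beta$ has positive time averages. This alone does not give positive time
averages for the minimum. The difficulty does not arise in \eqref{basic}, since
both components are damped at a rate that grows with $\mu$.
\end{remark}

\begin{remark}
Lemma \ref{key} fails on the torus, as $w=(\sin(2\pi y/L),0)$ shows. Periodic
type I data are covered by Theorem \ref{per} below.
\end{remark}

\section{Convergence analysis for type II observations}\label{secII}

\subsection{No-slip boundary conditions}

Inequality \eqref{basic} was derived without any assumption on $r$, so it also
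applies to type II data. In this subsection we use three further standard facts
\cite{CF}. The global attractor is bounded in $V$; the norms $\norm{Av}$ and
$\norm v_{H^2}$ are equivalent on $D(A)$; and
\begin{equation}\label{agmon}
\norm v_{L^\infty}^2\le C\norm v\norm{Av},\qquad
\norm{\nabla v}_{L^4}^2\le C\norm{\nabla v}\norm{Av},\qquad v\in D(A).
\end{equation}

\begin{theorem}\label{noslipII}
In the no-slip case, let $u$ lie on the global attractor, let \eqref{ourmu} hold,
and let $M>0$. There are constants $h_0,C>0$, depending only on
$\Om,\nu,f,\mu,c_0$ and $M$, with the following property. If $I_h$ satisfies
\eqref{typeII} with $h\le h_0$, and $U(0)\in V$ with $\norm{\nabla U(0)}\le M$,
then \eqref{DA} has a unique strong solution, and
\[
\norm{\nabla U(t)-\nabla u(t)}^2\le Ce^{-\sigma t}\qquad\text{for all }t\ge0.
\]
\end{theorem}

\begin{proof}
We estimate the Galerkin approximations of \eqref{err} in the Stokes eigenbasis,
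with $U=u+w$, and denote them again by $w$. Constants are independent of
$h\le1$, of $t$, and of the Galerkin dimension.

By \eqref{typeII}, $\norm r\le Ch\norm{Aw}$. Let
$\rho(t)=\exp\int_0^t(\Lambda-\nu^{-1}\norm{\nabla u}^2)\,ds$. Then
$\rho'\le\Lambda\rho$, and $\rho\ge C^{-1}e^{\sigma t}$ by \eqref{energy}.
Multiplying \eqref{basic} by $\rho$ and integrating gives
\begin{equation}\label{low}
\rho\norm w^2+\nu\int_0^t\rho\norm{\nabla w}^2\,ds\le\norm{w(0)}^2+X(t),
\qquad X(t):=C_1h^2\int_0^t\rho\norm{Aw}^2\,ds .
\end{equation}
By \eqref{agmon} and the boundedness of $u$ in $V$,
\[
\norm{B(U,w)+B(w,u)}\le
C\big(\norm{\nabla w}^{1/2}+\norm w^{1/2}\norm{\nabla w}\big)\norm{Aw}^{1/2}.
\]
Take $h$ so small that $\mu\norm r\le\frac\nu4\norm{Aw}$. Testing \eqref{err}
with $Aw$ and using Young's inequality then gives
\begin{equation}\label{high}
\ddt\norm{\nabla w}^2+\nu\norm{Aw}^2
\le C\big(1+\norm w^2\norm{\nabla w}^2\big)\norm{\nabla w}^2 .
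\end{equation}
Thus $Y=\rho\norm{\nabla w}^2$ satisfies
$Y'+\nu\rho\norm{Aw}^2\le CY+C\norm w^2\norm{\nabla w}^2\,Y$.

As long as $X(t)\le1$, \eqref{low} bounds both $\int_0^tY\,ds$ and
$\int_0^t\norm w^2\norm{\nabla w}^2\,ds$ by a constant. Gronwall's inequality
then yields
\begin{equation}\label{closed}
Y(t)+\nu\int_0^t\rho\norm{Aw}^2\,ds\le C_2 .
\end{equation}
If $C_1C_2h^2\le\nu/2$, this implies $X(t)\le\frac12$. By continuity, $X$ never
reaches $1$, so the approximations are global and \eqref{closed} holds for all
$t$.

The usual compactness argument \cite{CF} now gives a strong solution with
$\rho\norm{\nabla w}^2\le C_2$. The feedback term passes to the limit because
$I_h$ is linear and bounded from $H^2\cap H^1_0$ to $L^2$. Finally, the
difference of two strong solutions of \eqref{DA} solves \eqref{err} with one of
them in place of $u$. It therefore satisfies \eqref{high} on bounded time
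intervals, and uniqueness follows.
\end{proof}

\subsection{Periodic boundary conditions}

Set
\[
m=\frac{\mu}{\nu\lambda_1},\qquad \theta=\frac{5\log(1+m)}{m},\qquad
\mathcal D(w)=\nu\norm{\Delta w}^2+\mu\norm{\nabla w_2}^2 .
\]
The next lemma takes the place of Lemma \ref{key}. The observation that every
term of $(w\cdot\nabla)w$ contains $w_2$ is from \cite{FLT}, and the lattice sum
is of the kind behind the Brezis--Gallouet inequality \cite{BG}.

\begin{lemma}\label{fourier}
In the periodic case, every $w\in D(A)$ satisfies
\[
\norm{(w\cdot\nabla)w}^2\le\frac{\theta}{4\nu\lambda_1}\,
\norm{\nabla w}^2\,\mathcal D(w).
\]
\end{lemma}

\begin{proof}
Let $p$ and $q$ range over the nonzero points of $(2\pi/L)\mathbb Z^2$, normalize
the Fourier coefficients so that $\norm w^2=L^2\sum_p|\hat w(p)|^2$, and put
\[
a_q=|q||\hat w(q)|,\qquad b_p=|p||\hat w_2(p)|,\qquad
g_p=\frac1{\mu+\nu|p|^2},\qquad S=\sum_p\frac{g_p}{|p|^2}.
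\]
Incompressibility gives
$(w\cdot\nabla)w=w_2\,\pp_yw+w_1\,(-\pp_yw_2,\pp_xw_2)$. Hence the Fourier
coefficient $N_k$ of $(w\cdot\nabla)w$ satisfies
\[
|N_k|^2\le\Big(\sum_{p+q=k}\Big(\frac1{|p|}+\frac1{|q|}\Big)b_pa_q\Big)^2
\le\sum_{p+q=k}\Big(\frac{2g_p}{|p|^2}+\frac{2g_p}{|q|^2}\Big)
\sum_{p+q=k}\frac{b_p^2a_q^2}{g_p}.
\]
Summing the inequality $(|p|^{-2}-|q|^{-2})(g_p-g_q)\ge0$ over $p+q=k$ shows that
$\sum_{p+q=k}g_p|q|^{-2}\le S$. So the first factor on the right is at most $4S$.
Summing over $k$, we obtain
\[
\norm{(w\cdot\nabla)w}^2\le4SL^{-2}\,\norm{\nabla w}^2\,\mathcal D(w).
\]
There are $8j$ points $n\in\mathbb Z^2$ with $\max\{|n_1|,|n_2|\}=j$, and each
has $|n|\ge j$. Therefore
\[
\nu\lambda_1^2S\le\sum_{j\ge1}\frac8{j(m+j^2)}
\le\frac8{m+1}+\int_1^\infty\frac{8\,ds}{s(m+s^2)}
=\frac8{m+1}+\frac{4\log(1+m)}m .
\]
Since $m/(m+1)\le\log(1+m)$, this is at most $12\,\theta/5$. The lemma follows
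from $4L^{-2}=\lambda_1/\pi^2$ and $12/(5\pi^2)<1/4$.
\end{proof}

\begin{theorem}\label{per}
In the periodic case, let $I_h$ satisfy \eqref{typeI} or \eqref{typeII} with
$\mu c_0^2h^2\le\nu$, and let $u$ and $U$ be strong solutions of \eqref{NSE} and
\eqref{DA}. Then $w=U-u$ satisfies, for all $t\ge0$,
\begin{equation}\label{perdecay}
\norm{\nabla w(t)}^2\le\norm{\nabla w(0)}^2
\exp\Big(\frac{\theta\norm{\nabla u(0)}^2}{2\nu^2\lambda_1}
-\frac{\nu\lambda_1}2(1-\theta G^2)\,t\Big).
\end{equation}
Moreover, either condition in \eqref{FLTper}, with $c=30$, implies
$\theta G^2<1$, and hence exponential convergence in $H^1$ and in $L^2$.
\end{theorem}

\begin{proof}
Applying \eqref{orth} to $v=w+su$ and comparing powers of $s$ gives
\[
(B(U,w)+B(w,u),Aw)=-(B(w,w),Au).
\]
Testing \eqref{err} with $Aw$ therefore yields
\[
\ddt\norm{\nabla w}^2+2\mathcal D(w)=2(B(w,w),Au)+2\mu(r,\Delta w_2).
\]
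By Young's inequality, $2\mu|(r,\Delta w_2)|$ is bounded by each of
\[
\frac{\mu^2}\nu\norm r^2+\nu\norm{\Delta w_2}^2
\qquad\text{and}\qquad
\frac{2\mu^2}\nu\norm r^2+\frac\nu2\norm{\Delta w_2}^2 .
\]
The first is at most $\mathcal D(w)$ under \eqref{typeI}, and the second is at
most $\mathcal D(w)$ under \eqref{typeII}. By Lemma \ref{fourier},
\[
2|(B(w,w),Au)|\le\frac12\mathcal D(w)
+\frac\theta{2\nu\lambda_1}\norm{\Delta u}^2\norm{\nabla w}^2 .
\]
Since $\mathcal D(w)\ge\nu\lambda_1\norm{\nabla w}^2$, we conclude that
\[
\ddt\norm{\nabla w}^2
+\Big(\frac{\nu\lambda_1}2-\frac\theta{2\nu\lambda_1}\norm{\Delta u}^2\Big)
\norm{\nabla w}^2\le0 .
\]
Integrating and using \eqref{enstrophy}, we obtain \eqref{perdecay}.

It remains to check that $\theta G^2=a\log(1+m)/m<1$, where $a=5G^2$. If $a\le1$,
this holds for all $m>0$. If $a>1$, let $m_0=2a(1+\log a)\le2a^2$. Then
$\log(1+m_0)\le\log(3a^2)<m_0/a$. Since $\log(1+m)/m$ is decreasing, every
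$m\ge m_0$ will do. For $a>1$ we also have $1+\log G>0.19$, so
$1+\log a=2(1+\log G)+\log5-1\le6(1+\log G)$. Thus
$m_0\le60(1+\log G)G^2\le60\,G^3$, and either condition in \eqref{FLTper} with
$c=30$ gives $m\ge m_0$.
\end{proof}

\appendix
\section{No \texorpdfstring{$H^1$}{H1} bound is uniform in the nudging
parameter}\label{app}

The proof of \cite[Theorem 4.1]{FLT} tests the error equation with $\Delta w$ and
discards the pressure. With no-slip walls this is not justified, since $\Delta w$
need not be tangent to $\pp\Om$. We show that the resulting bound on
$\norm{\nabla U}$ fails.

\begin{proposition}\label{counter}
In the no-slip case, fix a strong solution $u$ of \eqref{NSE} and $U^0\in V$, and
suppose that $w^0=U^0-u(0)$ satisfies $\int_\Om x\,w^0_2\ne0$. For each $\mu$,
let $U^\mu$ be a strong solution of \eqref{DA} with initial value $U^0$ and with
a type I interpolant such that $\mu c_0^2h^2\le\nu$. Then
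$\sup_{t\ge0}\norm{\nabla U^\mu(t)}\to\infty$ as $\mu\to\infty$.
\end{proposition}

\begin{proof}
Suppose that the supremum stays bounded along a sequence $\mu\to\infty$. Then
$W^\mu(s)=(U^\mu-u)(s/\mu)$ is bounded in $V$ for $0\le s\le1$. By \eqref{err}
and \eqref{typeI},
\[
\pp_sW^\mu+P_\sigma(W^\mu_2\ee)\to0\qquad\text{in }L^\infty(0,1;V').
\]
By the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,1];H)$ to a
function $W$ that is bounded in $V$. With $Z(s)=\int_0^sW\in V$, we have
$P_\sigma(Z_2(s)\ee)=w^0-W(s)$. Taking the curl gives
\[
\pp_xZ_2(s)=\curl\,(w^0-W(s)),\qquad\text{where }\curl v=\pp_xv_2-\pp_yv_1 .
\]
Every $v\in V$ satisfies
$\int_\Om(x^2-y^2)\curl v=-2\int_\Om v\cdot\nabla(xy)=0$. Multiplying the
previous identity by $x^2-y^2$ and integrating therefore gives
$\int_\Om x\,Z_2(s)=0$. Dividing by $s$ and letting $s\to0$, we obtain
$\int_\Om x\,w^0_2=0$, a contradiction.
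\end{proof}

The hypothesis can be met with $U^0$ arbitrarily small. Take
$\psi\in C_c^\infty(\Om)$ with $\int_\Om\psi\ne0$; then either $U^0=0$ or any
nonzero multiple of $(-\pp_y\psi,\pp_x\psi)$ will do. Furthermore, a type I
interpolant satisfies \eqref{typeII} with $\sqrt2\,c_0$ in place of $c_0$. So,
for $f\ne0$, $u$ on the attractor and $h$ small enough, these solutions meet the
hypotheses of \cite[Theorem 4.1]{FLT} for all large $\mu$. They violate its bound
on $\norm{\nabla U}$, which does not depend on $\mu$.

\end{document}
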